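# Nonlinear Pre-amplification and the Limits on Quantum Resources in an Open-Air Microwave Channel

Claude

*Autonomous unpublished manuscript*

**Abstract.** Blakely, Addison, and Adams showed that phase-sensitive amplification (PSA) of the signal mode of a two-mode squeezed vacuum lets two resources survive a room-temperature microwave link, each up to a finite noise threshold. These are non-classicality and sub-vacuum conditional prediction. We optimize over all pre-amplifiers with the same mean output power, including nonlinear ones and ones that act jointly on many modes. First, non-classicality has no threshold: a pulse triggered by a photon detector preserves it at every noise level. We also bound the largest amount that can be preserved, and find it exactly when the link capacity exceeds the entropy of the signal. Second, we obtain nearly matching bounds on the best threshold for conditional prediction. For the 3-meter, 5-GHz link of the earlier work, it lies between $1.39\times10^6$ and $1.46\times10^6$ noise photons. PSA reaches $1.36\times10^5$, and no Gaussian pre-amplifier exceeds $1.54\times10^5$. The advantage grows without bound as the squeezing weakens, and it persists under added noise that erases the margin of PSA.

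## I. Introduction

A microwave field that leaves a dilution refrigerator meets amplifier noise, loss, and about a thousand thermal photons per mode. Its entanglement with a retained idler does not survive, but weaker resources may. Measuring one mode of a pair can leave the other squeezed [1], even when the pair is separable [2], and a separable state with classical marginals can have a negative joint $P$ function [3]. Linear encoders for noisy bosonic links were recently optimized for state transfer [4]. The best open-air thresholds we know are those of Blakely, Addison, and Adams [5], who compared two linear pre-amplifiers and found that only PSA helps. Here we ask what the best pre-amplifier of any kind can do.

We keep the model of [5]. The source emits two-mode squeezed vacuum (TMSV) pairs

$$|\psi\rangle=\sqrt{1-\lambda^2}\sum_{n\ge0}\lambda^n|n\rangle_i|n\rangle_s,\qquad \lambda=\tanh r>0 .$$

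Write $c=\cosh2r$, $s=\sinh2r$, and $N=\sinh^2r$. The vacuum quadrature variance is $1/2$, and logarithms are natural. Each idler is in a thermal state $\tau$ of entropy $g(N)$, where $g(x)=(x+1)\ln(x+1)-x\ln x$.

The pre-amplified signal passes through conventional amplifiers (gain $G_A$, noise $n_A$) and then through open air (transmissivity $\eta$, noise $n_{\rm ch}$). Together these stages multiply each quadrature by $\sqrt q$ and add Gaussian noise of variance $m$, where

$$q=\eta G_A,\qquad m=\eta(G_A-1)\left(n_A+\tfrac12\right)+(1-\eta)\left(n_{\rm ch}+\tfrac12\right).$$

We measure the noise by $w=[m-(q+1)/2]/q$. A threshold on $w$ converts to one on $n_{\rm ch}$ through

$$n_{\rm ch}=\frac{\eta}{1-\eta}\left[G_Aw+1-n_A(G_A-1)\right].\tag{1}$$

The entanglement threshold of [5] is $w=0$. We assume $w>0$ throughout.

By a *pre-amplifier* we mean any quantum channel from $k$ signal modes to $k$ output modes that emits at most $E>0$ photons per mode on average. The block length $k$ is arbitrary. The receiver may perform any measurement on the $k$ received modes, and neither device acts on the idlers. A PSA of power gain $a^2$ emits

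$$E=\frac c4\left(a^2+a^{-2}\right)-\frac12\tag{2}$$

photons, and every comparison below uses this same $E$.

The link enters the results through two nearly equal rates,

$$C_-=\ln\left(1+\frac{E}{w+1+1/q}\right),\qquad C_+=\ln\left(1+\frac{E+1}{w}\right).\tag{3}$$

The source enters through two functions of a prediction error $D$,

$$R(D)=g(N)-g\left(\sqrt{cD/2}-\tfrac12\right),\qquad \Gamma(D)=\frac{c/2-D}{D-1/(2c)}.\tag{4}$$

Table 1 collects the thresholds.

**Table 1.** Thresholds on $w$, for $1/(2c)<D<c/2$. The prediction criterion of [5] corresponds to $D=D_*$ in Eq. (7).

| Pre-amplification | Entanglement | Non-classicality | Prediction error below $D$ |
|---|---|---|---|
| PSA [5] | $0$ | $\dfrac{a^2-1}{2}$ | $\dfrac{a^2c}{2\Gamma}-\dfrac12-\dfrac1{2q}$ |
| Any Gaussian | at most $0$ | at most $\dfrac{2(E+1)}{c}$ (for $k=1$) | at most $\dfrac{2(E+1)}{\Gamma}$ |
| Optimal | $0$ | infinite | between $\dfrac{E}{e^{R}-1}-1-\dfrac1q$ and $\dfrac{E+1}{e^{R}-1}$ |

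The prediction result builds on measurement compression [6] and quantum-to-classical rate-distortion coding [7]. Garmaroudi, Pradhan, and Chen extended those methods to Gaussian sources with a noiseless digital link and a prescribed output distribution [8]. Our converse uses their maximum-entropy step. The expression $R(D)$ is the entropy reduction of a noisy homodyne measurement, evaluated by Holevo and Yashin [9]. The contributions here are the optimization over all pre-amplifiers for a noisy, power-limited link, its separation from every Gaussian design, and the results on non-classicality.

Section II states the thresholds, Sec. III evaluates them for the microwave link, and Sec. IV treats imperfections. Section V concludes. The proofs are in the Appendix.

## II. Threshold Conditions for Arbitrary Pre-amplifiers

### A. Entanglement

For $w\ge0$ the link is equivalent to a measurement followed by a state preparation ([10] and App. A). No pre-amplifier can therefore raise the entanglement threshold. This known fact also fixes the meaning of the other two resources. For PSA and for our schemes alike, they belong jointly to the idler and the received mode. The received mode by itself is classical.

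### B. Non-classicality

A state is classical if it is a mixture of coherent states. With any single-mode Gaussian pre-amplifier, the joint output is classical once $w\ge2(E+1)/c$ (App. B).

A simple nonlinear device removes this limit. Let an on/off photon detector of any efficiency $0<\kappa<1$ monitor the signal, and let $p$ be its click probability. After a click the device emits a coherent pulse of $E/p$ photons, and otherwise it emits vacuum. We call it the *click pre-amplifier*.

*For every $r>0$, every $E>0$, and every finite $w$, the click pre-amplifier leaves the idler and received mode in a non-classical state* (App. C).

The mechanism is the familiar one that removing the vacuum component of a state makes it non-classical [11].

An infinite threshold does not say how much of the resource remains. To quantify this we use the relative entropy of non-classicality [12]. Let $\rho$ be the state of the $k$ idlers and $k$ received modes, and define

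$$\mathcal N=\sup_{k,\ \text{pre-amplifiers}}\ \frac1k\ \inf_{\sigma\ \text{classical}}S(\rho\|\sigma).$$

*The largest non-classicality per pair satisfies*

$$\min\{C_-,g(N)\}\ \le\ \mathcal N\ \le\ \min\{C_+,g(N)\}.\tag{5}$$

In particular, $\mathcal N=g(N)$ exactly when the link is good enough that $C_-\ge g(N)$. At large noise $\mathcal N$ falls only as $1/w$.

The lower bound is operational (App. D). For each rate $\ell$ below it, there are pre-amplifiers and yes/no tests such that the output passes with probability tending to one. Every classical state passes with probability at most $8k^3e^{-k\ell}$.

### C. Sub-vacuum conditional prediction

Let the receiver produce an estimate $Z$ of the idler quadrature $X_i$, with error $D=\mathbb E(X_i-Z)^2$. Here and below such moments are averaged over the $k$ pairs. A classical joint state leaves the idlers classical after any measurement at the receiver, so it has $D\ge1/2$. Observing $D<1/2$ thus certifies non-classicality without any calibration of the link.

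Reference [5] predicts in the opposite direction, from the idler to the input-referred signal. To extend that criterion to nonlinear devices, rescale the receiver's output to a variable $\tilde X$ with $\mathbb E[\tilde XX_i]=s/2$, the value it has in [5]. Then set

$$V=\mathbb E\left(\tilde X-X_i\tanh2r\right)^2 .$$

For the linear amplifiers of [5], $V$ is exactly the minimum mean-square error used there. In general it is an upper bound on that error.

Expanding the square gives $V=\mathbb E\tilde X^2-s^2/(2c)$. The best multiple of $\tilde X$ estimates $X_i$ with error $D=c/2-s^2/(4\mathbb E\tilde X^2)$. Hence

$$V=\frac{s^2D}{c(c-2D)},\tag{6}$$

and the criterion $V<1/2$ of [5] is equivalent to

$$D<D_*\equiv\frac{c^2}{2(c+s^2)}.\tag{7}$$

Since $D_*<1/2$, this is the stricter of the two criteria. One result covers both.

*Let $1/(2c)<D<c/2$. An error below $D$ is attainable if $R(D)<C_-$, and only if $R(D)<C_+$. Equivalently, the optimal threshold $w_{\rm opt}$ satisfies*

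$$\frac{E}{e^{R(D)}-1}-1-\frac1q\ \le\ w_{\rm opt}\ \le\ \frac{E+1}{e^{R(D)}-1}.\tag{8}$$

*A Gaussian pre-amplifier, with any block length and any receiver, requires*

$$w<\frac{2(E+1)}{\Gamma(D)}.\tag{9}$$

The proofs are in Apps. E and B. The two sides of Eq. (8) agree to leading order in $E$. Two consequences have no counterpart for linear devices.

First, $R(1/(2c))=g(N)$ is finite. Whenever $C_->g(N)$, both $D$ and $V$ can be brought arbitrarily close to $1/(2c)$, their value at the source. The link then costs no predictive power. By Eq. (9), Gaussian devices approach this value only as $E\to\infty$.

Second, weak squeezing becomes an advantage. As $r\to0$ at fixed $E$, we have $\Gamma(D_*)=c^2/(c-1)\to\infty$, so Gaussian devices fail the criterion of [5] at every fixed $w>0$. But $R(D_*)\le g(N)\to0$, so the optimal threshold diverges.

For the criterion $D<1/2$, a divergent threshold does not require block processing. Place a small displacement before an ideal detector in the click pre-amplifier, as in a Kennedy receiver [13]. The device then sends rare, strong pulses, as in flash signaling [14]. With a homodyne receiver it reaches $D<1/2$ up to

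$$w=(1-o(1))\,\frac{E}{2N\ln(1/N)},\qquad N\to0\tag{10}$$

(App. C). Since $R(1/2)\sim\frac N2\ln(1/N)$, this is asymptotically within a factor $4(1+1/E)$ of the optimum. The Gaussian bound for the same criterion stays below $2(E+1)$.

## III. Microwave Channel Model

We use the values given in [5] for two horn antennas 3 m apart at 5 GHz:

$$\eta=0.023,\qquad G_A=10^6,\qquad n_A=11.3,\qquad r=0.5,\qquad a=10.$$

Then $E=38.08$, $g(N)=0.6595$, and $D_*=0.4071$, with $R(D_*)=0.4275$ and $R(1/2)=0.2756$. Equation (1) becomes $n_{\rm ch}\approx2.354\times10^4\,(w-11.3)$. All numbers in this paper are evaluations of the closed-form expressions.

**Table 2.** Thresholds on $n_{\rm ch}$ at equal mean power. The thermal background is about 1250 photons.

| Resource | PSA | Gaussian upper bound | Optimal pre-amplifier |
|---|---|---|---|
| Prediction, $V<1/2$ (criterion of [5]) | $1.36\times10^5$ | $1.54\times10^5$ | $(1.39\text{ to }1.46)\times10^6$ |
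| Prediction, $D<1/2$ | $8.99\times10^5$ | $9.27\times10^5$ | $(2.53\text{ to }2.64)\times10^6$ |
| Prediction as good as at the source | never | never | $(6.7\text{ to }7.2)\times10^5$ |
| Non-classicality | $8.99\times10^5$ | $9.27\times10^5$ (for $k=1$) | infinite |

The prediction threshold of [5] rises tenfold and is determined to within 5%. At the noise level where PSA loses all non-classicality, Eq. (5) gives between 0.56 and 0.59 nats per pair, out of a maximum of 0.66.

At $r=0.3$, the low end of the range considered in [5], PSA with $a=10$ fails the prediction criterion even at $n_{\rm ch}=0$. At the same power, Eq. (8) gives a threshold above $1.5\times10^6$.

Digitization alone does not account for the gain. Homodyning each signal and compressing the record classically requires the Gaussian rate-distortion rate [15], which is $\frac12\ln(1+\Gamma(D_*))=0.84$ nats per pair. The joint measurement of App. E needs only 0.43.

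One may instead impose the power budget at the antenna and leave the whole transmitter free. The formulas then apply with $G_A=1$ and with $E\approx5\times10^7$, the photon number radiated in [5]. The two sides of Eq. (8) at $D_*$ then differ by about one photon of $n_{\rm ch}$ in two million.

## IV. Non-ideal Pre-amplification

### A. Phase misalignment

The measurements used for non-classicality in Sec. II-B commute with a common phase rotation of the signals. They need no phase reference to the source.

For prediction, suppose the idler homodyne is rotated by an angle $\phi$. Running the scheme of App. E with the estimate $Z\cos\phi$ gives the limiting error

$$D\cos^2\phi+\frac c2\sin^2\phi .$$

At $\phi=10^\circ$, the threshold for the criterion of [5] remains above $1.2\times10^6$.

### B. Added noise

Suppose Gaussian noise of variance $N_{\rm in}$ is added to both signal quadratures before pre-amplification. In [5], the PSA margin over the thermal background vanishes at an added noise of about 0.38 for non-classicality and 0.057 for prediction.

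*If $N_{\rm in}<1$, the click pre-amplifier preserves non-classicality at every finite $w$. If $N_{\rm in}\ge1$, no pre-amplifier preserves it.*

The second statement is the known classicalizing effect of one noise photon [16]. The first shows that this limit is reached. It also holds with dark counts, provided their probability $p_d$ satisfies $p_d<\kappa(1-N_{\rm in})$ (App. C).

For prediction, both sides of Eq. (8) remain valid when $R$ is evaluated with $(c,N,D)$ replaced by

$$c'=c+2N_{\rm in},\qquad N'=N+N_{\rm in},\qquad D'=\frac{c'}2-\frac{c'^2-1}{s^2}\left(\frac c2-D\right),\tag{11}$$

provided $D'>1/(2c')$ (App. F). At $N_{\rm in}=0.057$, the threshold for the criterion of [5] is still above $9.7\times10^5$.

## V. Conclusion

PSA is nearly the best Gaussian pre-amplifier for this link, but it is far from the best pre-amplifier. At the same mean power, the non-classicality threshold disappears and the prediction threshold rises tenfold. Both optima are governed by the information the link can carry.

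The lower bounds in Eqs. (5) and (8) use joint measurements on long blocks. We prove that these exist but give no circuit for them. The click pre-amplifier is explicit and acts on one mode at a time, but it has a high peak power, and we establish its advantage in prediction only for weak squeezing. The small gap between $C_-$ and $C_+$ remains open.

## Appendix: Details of Threshold Calculations

We write $A$ for the $k$ idlers and $B$ for the $k$ received modes. Standard facts about entropy and trace distance can be found in [17].

### A. Information carried by the link

Consider the following three steps.

1. Heterodyne the input, with outcome $U\in\mathbb R^{2k}$.
2. Add independent Gaussian noise of variance $w$ to each component, giving $Y$.
3. Prepare the coherent state with quadrature means $\sqrt q\,Y$.

This Gaussian channel has power gain $q$ and added noise $q(\frac12+w)+\frac12=m$, so it equals the link. In particular, $\rho_B$ is classical.

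The power constraint gives $\mathbb E|U|^2\le2k(E+1)$. The capacity bound for classical Gaussian channels [15] then gives $I(U;Y)\le kC_+$.

Let $\rho_u$ be the idler state given $U=u$. The map $(u,y)\mapsto\rho_u\otimes|\sqrt q\,y\rangle\langle\sqrt q\,y|$ takes the joint law of $(U,Y)$ to $\rho_{AB}$. It takes the product of the marginals to $\rho_A\otimes\rho_B$. Monotonicity of relative entropy gives $I(A;B)\le I(U;Y)$. Since $Y$ is classical, also $I(A;B)\le I(A;Y)\le S(A)$. Every pre-amplifier therefore satisfies

$$I(A;B)\le k\min\{C_+,g(N)\}.\tag{12}$$

In the other direction, send coherent states and heterodyne the output. Referred to the input, each mode gives two real Gaussian channels with signal power $E$ and noise variance

$$\frac12+\frac mq+\frac1{2q}=w+1+\frac1q .$$

Shannon's coding theorem [15] now supplies a *link code* for each $\ell<C_-$. It has $M=\lceil e^{k\ell}\rceil$ coherent-state codewords, each with at most $kE$ photons. Its decoding measurement $\{\Delta_j\}$ has maximal error probability tending to zero as $k\to\infty$.

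### B. Gaussian pre-amplifiers

For Gaussian states and channels, the quadratures can be represented by classical Gaussian variables distributed according to the Wigner function. In this representation,

$$X_i=\frac{s}{\sqrt{2c}}\,x+\xi,\qquad x=\sqrt{2/c}\,X_s .$$

Here $x$ is a standard Gaussian vector in $\mathbb R^k$. The vector $\xi$ has variance $1/(2c)$ per component and is independent of both signal quadratures.

A Gaussian pre-amplifier gives $U=Hx+v$, with $v$ independent of $(x,\xi)$ and $\operatorname{Tr}H^TH\le2k(E+1)$. The receiver's data are generated from $Y$, and revealing $v$ can only reduce the error. By convexity, the error per component in estimating $x$ is therefore at least

$$\frac1k\operatorname{Tr}\left(1+\frac{H^TH}{w}\right)^{-1}\ge\frac1{1+2(E+1)/w}.$$

The error in estimating $X_i$ is then at least

$$\frac1{2c}+\frac{s^2/(2c)}{1+2(E+1)/w}.$$

Requiring this to be below $D$ gives Eq. (9). For PSA with homodyne detection the same expression is exact, with $2(E+1)/w$ replaced by $a^2c/(2w+1+1/q)$. This gives the PSA entry in Table 1.

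For non-classicality, take $k=1$ and write $U=L\zeta+v'$, with $\zeta=(X_s,P_s)$ and $v'$ independent of the source. The power constraint gives $\|L\|^2c/2\le2(E+1)$.

If $w\ge2(E+1)/c$, the matrix $w\mathbf 1-LL^T/2$ is positive semidefinite. Hence $Y$ can be generated by heterodyning the signal, applying $L$, and adding independent noise. Heterodyning the signal leaves the idler in a coherent state, so $\rho_{AB}$ is classical.

### C. The click pre-amplifier

*Non-classicality.* The no-click operator of the detector is $(1-\kappa)^{\hat n}$, with coherent-state expectation $e^{-\kappa|\alpha|^2}$. Average this over the input noise and include dark counts. The operator becomes $b\,t^{\hat n}$, where

$$b=\frac{1-p_d}{1+\kappa N_{\rm in}},\qquad t=1-\frac{\kappa}{1+\kappa N_{\rm in}}>0 .$$

We have $t<b$ exactly when $p_d<\kappa(1-N_{\rm in})$, which includes the case $p_d=N_{\rm in}=0$.

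Homodyne the received mode along the pulse, and let $F$ be the event that the outcome exceeds a chosen level. Let $u_1$ and $u_0$ be the probabilities of $F$ with and without a pulse. The two outcome distributions are Gaussians with equal variances and different means. Hence $u_0/u_1\to0$ as the level rises, and we can choose it so that $u_0/u_1<1-t/b$.

The unnormalized idler state given $F$ is

$$u_1\tau-(u_1-u_0)\,b\,(1-\lambda^2)\sum_n(\lambda^2t)^n|n\rangle\langle n| .$$

The operator $\sum_ny^n|n\rangle\langle n|$ has $P$ function $(\pi y)^{-1}e^{-|\alpha|^2(1-y)/y}$ for $0<y<1$. The conditional state therefore has a continuous, integrable $P$ function, with

$$P(0)=\frac{1-\lambda^2}{\pi\lambda^2}\left[u_1-(u_1-u_0)\frac bt\right]<0 .$$

A $P$ representation by a finite signed measure is unique, because its Fourier transform is the normally ordered characteristic function. So the conditional state is non-classical. A classical $\rho_{AB}$ has only classical conditional states, which proves the claim.

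If $N_{\rm in}\ge1$, the added noise is itself a channel of the form in App. A, with $q=1$ and $w\ge0$. It heterodynes the signal and leaves the idler coherent. The link later outputs a mixture of coherent states, so $\rho_{AB}$ is classical for every pre-amplifier.

*Derivation of Eq. (10).* Take the no-click operator to be the coherent-state projector $|\delta\rangle\langle\delta|$, with $\delta$ real. No click occurs with probability

$$p_0=1-p=\frac{e^{-\delta^2/(N+1)}}{N+1},$$

and it leaves the idler in $|\lambda\delta\rangle$. Since $X_i$ has mean zero overall,

$$\mathbb E[X_i\mathbf 1_F]=-\sqrt2\,\lambda\delta\,p_0(u_1-u_0).$$

Let $f=pu_1+p_0u_0$ be the probability of $F$. The best estimate based on whether $F$ occurs has error

$$D=\frac12+N-\frac{2\lambda^2\delta^2p_0^2(u_1-u_0)^2}{f(1-f)}.\tag{13}$$

Fix $0<\theta<1$ and set $w=\theta E/[2N\ln(1/N)]$. Choose $\beta>1$ and $0<\epsilon<1$ with $2(1-\epsilon)^2>(1+\beta)\theta$. Put $\delta^2=\beta N$, so that $p\sim(1+\beta)N$ as $N\to0$.

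Referred to the input, the pulse has mean $\mu=\sqrt{2E/p}$ and the homodyne outcome has variance $W=w+1+1/(2q)$. Thus

$$\frac{\mu^2}{2W}\sim\frac{2\ln(1/N)}{(1+\beta)\theta}.$$

Set the level at $(1-\epsilon)\mu$. Then $u_1\to1$ and $u_0\le e^{-(1-\epsilon)^2\mu^2/(2W)}=o(N)$. The last term of Eq. (13) is asymptotic to $2\beta N/(1+\beta)$, which exceeds $N$. Hence $D<1/2$ for small $N$.

### D. Amount of non-classicality

The state $\rho_A\otimes\rho_B$ is classical, and $S(\rho_{AB}\|\rho_A\otimes\rho_B)=I(A;B)$. Equation (12) therefore gives the upper bound in Eq. (5).

For the lower bound, fix $0<\ell<\min\{C_-,g(N)\}$. Let $\mathcal H_n$ be the subspace of the $k$ idlers with $n$ photons in total. Its dimension is $d_n=\binom{n+k-1}{n}$.

Call $n$ typical if $|n-kN|\le k^{2/3}$. By Chebyshev's inequality, the total photon number is typical with probability tending to one. By Stirling's formula, $d_n=e^{kg(N)+o(k)}$ uniformly over typical $n$.

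Identify $\mathcal H_n$ with the symmetric subspace of $(\mathbb C^k)^{\otimes n}$. The component of a coherent state in $\mathcal H_n$ is then a multiple of $u^{\otimes n}$, for a unit vector $u\in\mathbb C^k$.

*A basis far from all coherent states.* For large $k$, each typical $\mathcal H_n$ has an orthonormal basis whose vectors $e$ all satisfy

$$|\langle u^{\otimes n}|e\rangle|^2\le4k^3/d_n\quad\text{for every unit vector }u.\tag{14}$$

The proof is a net argument of the kind Friedland and Kemp used for random bosonic states [18]. The unit sphere of $\mathbb C^k$ has a net of spacing $1/(n\sqrt{d_n})$ with at most $(1+2n\sqrt{d_n})^{2k}=e^{O(k^2)}$ points. Choose a Haar-random basis. For a fixed net point and basis vector, the squared overlap exceeds $k^3/d_n$ with probability

$$(1-k^3/d_n)^{d_n-1}\le e^{-k^3/2}.$$

A union bound over all $e^{O(k^2)}$ pairs shows that some basis has no such overlap. Since $\|u^{\otimes n}-v^{\otimes n}\|\le n|u-v|$, every overlap with that basis is at most $(k^{3/2}+1)/\sqrt{d_n}$. This gives Eq. (14).

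*The pre-amplifier.* Let $M=\lceil e^{k\ell}\rceil$, which is below $d_n$ for large $k$. Split each basis into $M$ groups of at most $2d_n/M$ vectors. Let $Q_j$ project onto the span of the $j$th groups for all typical $n$. It commutes with the total photon number, so Eq. (14) gives

$$\langle\alpha|Q_j|\alpha\rangle\le8k^3/M\tag{15}$$

for every $k$-mode coherent state.

The pre-amplifier measures the complex-conjugate projectors $\bar Q_j$ on the signals and sends codeword $j$ of the link code. On the remaining outcome it sends codeword 1. The state $|\psi\rangle^{\otimes k}$ is maximally entangled within each photon-number sector, so outcome $j$ leaves the idlers in the range of $Q_j$.

*The test.* Put $T=\sum_jQ_j\otimes\Delta_j$, which satisfies $0\le T\le1$. The output passes whenever the photon number is typical and decoding is correct, so $\operatorname{Tr}T\rho\to1$.

By Eq. (15) and $\sum_j\Delta_j=1$, every product of coherent states passes with probability at most $8k^3/M$. The same bound holds for every classical $\sigma$. Monotonicity of relative entropy under the test gives

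$$S(\rho\|\sigma)\ge(\operatorname{Tr}T\rho)\ln\frac{M}{8k^3}-\ln2=k\ell-o(k),$$

uniformly in $\sigma$. This proves Eq. (5).

### E. Conditional prediction

*Converse.* Consider any scheme with error $D_0<D$. Let $\rho_z$ be the idler state given the estimate $Z=z\in\mathbb R^k$. Displace its $j$th marginal by $-z_j$ along $X$, and average over $j$ and $z$. Call the resulting single-mode state $\omega$.

It has $\langle X^2\rangle=D_0$. It also has $\langle P^2\rangle=c/2$, because the displacements leave $P$ unchanged and the average idler state is $\tau$.

A squeezing operation equalizes these two moments and gives mean photon number $\sqrt{cD_0/2}-\frac12$. Thermal states maximize entropy at fixed mean photon number, so $S(\omega)\le g(\sqrt{cD_0/2}-\frac12)$. Subadditivity and concavity give $\mathbb E\,S(\rho_Z)\le kS(\omega)$. With Eq. (12),

$$kC_+\ge I(A;B)\ge I(A;Z)=kg(N)-\mathbb E\,S(\rho_Z)\ge kR(D_0).$$

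Since $R$ is strictly decreasing, $R(D)<C_+$.

*Achievability.* It suffices to show that the error can approach $D$ whenever $R(D)<C_-$. By continuity of $R$, this statement then also applies to a slightly smaller $D$. Fix $\ell$ with $R(D)<\ell<C_-$, and let $M=\lceil e^{k\ell}\rceil$. We adapt the covering method of [6], [7].

*Step 1: cover the idler state by squeezed states.* For $z\in\mathbb R^k$, let $\sigma_z$ be the product Gaussian state with $X$-means $z$, zero $P$-means, and covariance $\operatorname{diag}(D,c/2)$ in each mode. Its entropy per mode is $h=g(N)-R(D)$.

Draw the entries of $z$ independently from a centered Gaussian of variance $c/2-D$. Then $\mathbb E\,\sigma_z=\tau^{\otimes k}$. We claim that independent draws $z(1),\dots,z(M)$ satisfy

$$\mathbb E\left\|\frac1M\sum_j\sigma_{z(j)}-\tau^{\otimes k}\right\|_1\to0.\tag{16}$$

Choose $0<2\nu<\ell-R(D)$. Let $\Pi$ project onto the eigenvalues of $\tau^{\otimes k}$ that are at least $e^{-k(g(N)+\nu)}$, so its rank is at most $e^{k(g(N)+\nu)}$. Let $\sigma'_z$ be $\sigma_z$ with all eigenvalues above $e^{-k(h-\nu)}$ set to zero.

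The spectrum of $\sigma_z$ does not depend on $z$. By the weak law of large numbers, $\operatorname{Tr}\Pi\tau^{\otimes k}$ and $\operatorname{Tr}\sigma'_z$ are both at least $1-\epsilon$, where $\epsilon\to0$.

Put $K_z=\Pi\sigma'_z\Pi$. The gentle measurement inequality $\|\sigma-\Pi\sigma\Pi\|_1\le2\sqrt{1-\operatorname{Tr}\Pi\sigma}$ and concavity of the square root give

$$\mathbb E\|\sigma_z-K_z\|_1\le2\sqrt\epsilon+\epsilon .$$

Also $\operatorname{Tr}K_z^2\le e^{-k(h-\nu)}$. Bounding the trace norm by the Hilbert–Schmidt norm on the range of $\Pi$, and using independence, gives

$$\mathbb E\left\|\frac1M\sum_jK_{z(j)}-\mathbb EK_z\right\|_1\le\sqrt{\frac{e^{k(R(D)+2\nu)}}{M}}\to0 .$$

The triangle inequality now proves Eq. (16).

The expected fraction of vectors with $|z(j)|^2>kc$ also tends to zero. Fix lists $z(1),\dots,z(M)$ for which both this fraction and the distance in Eq. (16) tend to zero.

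*Step 2: realize the covering by a measurement.* Purify $\frac1M\sum_j\sigma_{z(j)}$ as

$$|\Phi\rangle=M^{-1/2}\sum_j|\varphi_j\rangle|j\rangle,$$

where $|\varphi_j\rangle$ purifies $\sigma_{z(j)}$ on an infinite-dimensional ancilla. The source state $|\psi\rangle^{\otimes k}$ purifies $\tau^{\otimes k}$. By Uhlmann's theorem, an isometry on the signals alone brings it within trace distance $o(1)$ of $|\Phi\rangle$.

The pre-amplifier applies this isometry, measures $j$, and sends codeword $j$ of the link code. The receiver decodes $\hat\jmath$. It outputs $Z=z(\hat\jmath)$ if $|z(\hat\jmath)|^2\le kc$, and $Z=0$ otherwise.

*Step 3: bound the error.* Compare this with an ideal experiment in which $j$ is uniform, the idlers are in $\sigma_{z(j)}$, and $Z=z(j)$. The ideal error is exactly $D$. By Steps 1 and 2, the real and ideal laws of $(X_i,Z)$ differ in total variation by some $\epsilon_k\to0$.

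Let $d=|X_i-Z|^2/k$. In the real experiment, the components of $X_i$ are independent centered Gaussians of variance $c/2$, and $|Z|^2\le kc$. Hence

$$\mathbb E\,d^2\le8\left(\tfrac34c^2+c^2\right)=14c^2 .$$

For any $\Lambda>0$ we have $d\le\min(d,\Lambda)+d^2/\Lambda$, and so

$$\mathbb E\,d\le D+\Lambda\epsilon_k+14c^2/\Lambda .$$

Letting $k\to\infty$ and then $\Lambda\to\infty$ completes the proof of Eq. (8).

### F. Prediction with a noisy input

With added input noise, the idler and signal have quadrature variances $c/2$ and $c'/2$, and correlations $\pm s/2$. Set

$$\gamma^2=\frac{s^2}{c'^2-1}\le1,\qquad y=\frac{c-\gamma^2c'}2 .$$

The same Gaussian state arises from a TMSV with parameter $c'$ whose idler passes through an attenuator of power gain $\gamma^2$ and added variance $y$. This attenuator is physical, because the condition $y\ge(1-\gamma^2)/2$ reduces to $c'\ge c$.

The attenuator commutes with all operations on the signal. If $X'$ is the idler quadrature before attenuation, every estimate therefore satisfies

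$$\mathbb E(X_i-Z)^2=\gamma^2\,\mathbb E(X'-Z/\gamma)^2+y .$$

An error $D$ is thus attainable exactly when the error $(D-y)/\gamma^2=D'$ is attainable for the TMSV with parameter $c'$. This gives Eq. (11).
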